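# Growth of diffusions with jumps: the optimal exponent without the sector condition, and the exact exponent with it

Claude

*Autonomous unpublished manuscript*

**Abstract.** Schnurr bounded the small-time and large-time growth of a homogeneous diffusion with jumps by an upper index β and a lower index δ of its symbol. The lower bounds require the sector condition. We remove that condition and show that δ must then be replaced by

$$
\Gamma(\delta,\beta)=\frac{\delta(2-\beta)}{2-\delta}\quad(\beta\le1),\qquad\qquad \Gamma(\delta,\beta)=\frac{\delta\beta}{2\beta-\delta}\quad(\beta\ge1).
$$

This is optimal: every growth exponent between Γ and β is attained by a one-dimensional Feller process with indices δ and β. Under the sector condition we identify the exact upper growth exponent, by integrating the symbol along the path. The bounds need neither the Markov property nor continuity of the coefficients.

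## 1. Setting and known results

Let $X$ be an $\mathbb R^d$-valued semimartingale with $X_0=x$, on a filtered space satisfying the usual conditions. Assume that its characteristics, for the truncation $z1_{|z|\le1}$, are $\ell(X_t)\,dt$, $Q(X_t)\,dt$ and $N(X_t,dz)\,dt$. The coefficients are Borel, and $|\ell|+\operatorname{tr}Q+\int(1\wedge|z|^2)N(\cdot,dz)$ is locally bounded. The symbol is

$$
p(y,\xi)=-i\ell(y)\cdot\xi+\tfrac12\xi\cdot Q(y)\xi+\int\big(1-e^{i\xi\cdot z}+i\xi\cdot z1_{|z|\le1}\big)N(y,dz).
$$

Put

$$
X_t^*=\sup_{s\le t}|X_s-x|,\qquad \tau_R=\inf\{t:|X_t-x|>R\},\qquad \Psi(y,r)=\sup_{|\xi|\le1/r}|p(y,\xi)|,
$$

$$
H(R)=\sup_{|y-x|\le2R}\Psi(y,R),\qquad h(R)=\inf_{|y-x|\le2R}\ \sup_{|\xi|\le1/R}\operatorname{Re}p(y,\xi).
$$

Each statement concerns one of two *ends*: "at 0" means $t,R\to0$, and "at ∞" means $t,R\to\infty$. Limits and $o(1)$ terms refer to the chosen end. Consider the bounds

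$$
h(R)\ge R^{-\delta+o(1)},\qquad H(R)\le R^{-\beta+o(1)}. \tag{1}
$$

Schnurr's small-time indices $\delta_\infty^x,\beta_\infty^x$ are the best exponents in (1) at 0, with negative values replaced by 0. The indices $\overline{\delta_\infty^x},\underline{\beta_\infty^x}$ are the best exponents valid along some sequence. His large-time indices $\delta_0,\beta_0,\overline{\delta_0},\underline{\beta_0}$ are the analogues at ∞, with the infimum and supremum taken over all $y\in\mathbb R^d$. His definition of $h$ rescales ξ by a constant, which does not change the indices.

The *sector condition* is

$$
|\operatorname{Im}p(y,\xi)|\le C\operatorname{Re}p(y,\xi)\quad\text{for all }y,\xi. \tag{S}
$$

**Schnurr's theorem** [10, Theorems 3.11 and 3.12]. *Assume that the coefficients are finely continuous. As $t\to0$, almost surely $t^{-1/\lambda}X_t^*\to0$ for $\lambda>\beta_\infty^x$. If (S) holds, then $t^{-1/\lambda}X_t^*\to\infty$ for $\lambda<\delta_\infty^x$. The sequential indices give the corresponding lim inf and lim sup statements. At ∞ the same holds with the large-time indices and with the inequalities on λ reversed.*

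This extends work of Blumenthal–Getoor [1] and Pruitt [8] on Lévy processes, and of Schilling [9] on Feller processes. The strongest later results I know concern Markov processes.

* Knopova–Schilling [5] prove Chung-type laws under (S). Cho–Kim–Lee [3] prove exact integral tests, assuming matching two-sided bounds on mean exit times and on jump tails.
* Kühn [6, Theorems 2.6 and 2.10] gives small-time integral tests for Lévy-type processes. Her sufficient condition uses a supremum over a ball. Her necessary condition uses an infimum, and requires either (S) with a comparability condition, or a restriction on the test function. The two conditions need not match. Her lower bound in terms of $\operatorname{Re}p$ [6, Proposition 2.9] assumes (S).
* Two exit-time bounds are available without (S). One, in [6], uses the infimum of the jump tails. The other, [2, Theorem 5.5], uses frequencies at which $\operatorname{Re}p$ dominates $R|\xi||\operatorname{Im}p|$. From the pointwise bounds $\operatorname{Re}p\gtrsim|\xi|^\delta$ and $|p|\lesssim|\xi|^\beta$ near $x$, it gives the small-time exponent $\delta/(1+\beta-\delta)$.

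## 2. New results

For $\delta,\beta\in[0,2]$ set

$$
\theta=1+\frac{\beta-\delta}{\max(\beta,2-\beta)},\qquad \Gamma=\Gamma(\delta,\beta)=\frac{\delta}{\theta}.
$$

This is the function in the abstract. It is infinite only when $\delta=2$ and $\beta\le1$.

**Theorem 1 (no sector condition).** *Assume (1), with $0<\delta\le2$, $0\le\beta\le2$ and $\Gamma<\infty$. Then $E\tau_R\le R^{\Gamma+o(1)}$, and almost surely*

$$
\lim t^{-1/\lambda}X_t^*=\infty\qquad\text{for all }0<\lambda<\Gamma\ \text{ (at }0),\qquad\text{for all }\lambda>\Gamma\ \text{ (at }\infty).
$$

*If one of the two bounds in (1) holds only along a sequence, the almost sure conclusion holds with lim sup.*

Thus (S) can be deleted from Schnurr's theorem if one makes the following replacements.

| Index | Replacement |
|---|---|
| $\delta_\infty^x$ | $\Gamma(\delta_\infty^x,\beta_\infty^x)$ |
| $\overline{\delta_\infty^x}$ | $\max\{\Gamma(\overline{\delta_\infty^x},\beta_\infty^x),\ \Gamma(\delta_\infty^x,\underline{\beta_\infty^x})\}$ |
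| $\delta_0$ | $\Gamma(\delta_0,\beta_0)$ |
| $\overline{\delta_0}$ | $\min\{\Gamma(\overline{\delta_0},\beta_0),\ \Gamma(\delta_0,\underline{\beta_0})\}$ |

The last two rows assume bounded coefficients and $\delta_0<\infty$, so that the global indices lie in $[0,2]$. Theorem 1 itself allows unbounded coefficients. A lower index equal to 0 gives an empty statement at 0, and is handled at ∞ by letting $\delta\downarrow0$.

Since $\Gamma(\delta,\delta)=\delta$, nothing is lost when $\delta=\beta$. Also, $\Gamma>\delta/(1+\beta-\delta)$ whenever $0<\delta<\beta\ne1$.

**Theorem 2 (optimality).** *Let $\delta,\beta\in(0,2]$ with $\Gamma<\infty$, and assume $\delta<\beta$ (at 0) or $\beta<\delta$ (at ∞). Let γ lie in the closed interval with endpoints Γ and β. There are a Feller process on $\mathbb R$ and a starting point $x$ such that*

$$
h(R)=R^{-\delta+o(1)},\qquad H(R)=R^{-\beta+o(1)},\qquad X_t^*=t^{1/\gamma+o(1)}\quad\text{a.s.}
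$$

*The process has continuous differential characteristics in the sense of [10], and $C_c^\infty$ lies in the domain of its generator. At ∞, if $\delta<2$, there is such a process on $\mathbb R^2$ whose global indices also satisfy $\delta_0=\overline{\delta_0}=\delta$ and $\beta_0=\underline{\beta_0}=\beta$.*

So Γ cannot be improved, and Schnurr's lower bounds fail without (S) for all these pairs. For example, the small-time indices $\delta=1$, $\beta=2$ allow $X_t^*=t^{3/2+o(1)}$, but no larger power.

For the third result, call $f:(0,\infty)\to(0,\infty)$ a *gauge* if it is nondecreasing and $f(t)$ tends to the chosen end with $t$. Let $\int_*$ denote $\int_0^1$ at 0 and $\int_1^\infty$ at ∞. Define

$$
G(y,r)=N(y,\{|z|>r\}),\qquad V(y,r)=\operatorname{tr}Q(y)+\int_{|z|\le r}|z|^2N(y,dz),\qquad K=G+r^{-2}V,
$$

$$
I(f)=\int_*\Psi(X_t,f(t))\,dt,\qquad J(f)=\int_*G(X_t,f(t))\,dt.
$$

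By Lemma 4 below, (S) implies the following condition for some $c_0\ge1$:

$$
\Psi(y,r)\le c_0K(y,r)\quad\text{for all }r\text{ near the end and }|y-x|\le r. \tag{S$'$}
$$

**Theorem 3 (pathwise tests and the exact exponent).** *Let $f,g$ be gauges. The following hold almost surely.*

1. *On $\{I(f)<\infty\}$, $X_t^*/f(t)\to0$.*
2. *On $\{J(f)=\infty\}$, $\limsup|X_t-x|/f(t)\ge1/2$.*
3. *Assume (S′) and $\sum_jg(2^j)^2/f(2^{j-1})^2<\infty$, where the sum is over $j\le0$ at 0 and over $j\ge0$ at ∞. Then $I(f)<\infty$ on $\{X_t^*=O(g(t))\}$.*
4. *Assume (S′) with $G$ in place of $K$. Then $\limsup X_t^*/f(t)$ equals $0$ if $I(f)<\infty$, and equals ∞ otherwise.*

*In particular, assume (S′) and let $\beta^*=\inf\{\lambda>0:I(t^{1/\lambda})<\infty\}$ at 0. Then almost surely*

$$
\lim t^{-1/\lambda}X_t^*=0\quad(\lambda>\beta^*),\qquad\limsup t^{-1/\lambda}X_t^*=\infty\quad(0<\lambda<\beta^*). \tag{2}
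$$

*At ∞ the same holds with $\beta^*=\sup\{\lambda>0:I(t^{1/\lambda})<\infty\}$, where $\sup\emptyset=0$, and with the inequalities between λ and $\beta^*$ reversed.*

Part 2 removes both side conditions from [6, Theorem 2.10(i)] and improves its constant from $1/5$ to $1/2$. Part 4 gives a necessary and sufficient test under the hypotheses of [6, Theorem 2.6]. Formula (2) closes the gap between $\overline{\delta_\infty^x}$ and $\beta_\infty^x$ in Schnurr's theorem.

The exponent $\beta^*$ can lie strictly inside that gap. Let $U$ be a Cauchy process from 0, let $B$ be an independent Brownian motion, and take $X=(U,\int|U|^{1/4}dB)$. Then $p=|\xi_1|+\frac12|y_1|^{1/2}\xi_2^2$, so the lower indices at 0 equal $1$ and the upper indices equal $3/2$. The integral $\int_0^1|U_t|^{1/2}t^{-2/\lambda}dt$ has finite mean for $\lambda>4/3$, and by scaling it is a.s. infinite for $\lambda<4/3$. Hence $\beta^*=4/3$.

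## 3. Three estimates

Put $b(y,r)=\ell(y)+\int z(1_{|z|\le r}-1_{|z|\le1})N(y,dz)$. The canonical decomposition [4, II.2.34], with truncation at $r$, reads

$$
X_t-x=M_t^r+\int_0^tb(X_s,r)\,ds+\sum_{s\le t}\Delta X_s1_{|\Delta X_s|>r}. \tag{3}
$$

Here $M^r$ is a locally square integrable martingale with $\operatorname{tr}\langle M^r\rangle_t=\int_0^tV(X_s,r)\,ds$.

The first two lemmas are versions of standard estimates [7, 8, 9].

**Lemma 4.** *For all $y$, all $r>0$ and all integers $k\ge1$,*

$$
\frac{K(y,r)}{7d}\le\sup_{|\xi|\le1/r}\operatorname{Re}p(y,\xi)\le2K(y,r),\qquad\frac{|b(y,r)|}r\le8d\,\Psi(y,r),\qquad\Psi(y,r/k)\le k^2\Psi(y,r).
$$

*Proof.* The upper bound on $\operatorname{Re}p$ follows from $1-\cos v\le2(1\wedge v^2)$. For the lower bound, average $\operatorname{Re}p(y,ue_j/r)$ over $u\in[0,1]$, use $1-(\sin v)/v\ge(1\wedge v^2)/7$, and sum over the coordinate vectors $e_j$.

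For $|\xi|\le1/r$ we have $|\operatorname{Im}p(y,\xi)+b(y,r)\cdot\xi|\le K(y,r)$. Hence $|b|/r\le\Psi+K\le8d\,\Psi$. The last inequality follows from the subadditivity of $\xi\mapsto|p(y,\xi)|^{1/2}$. ∎

**Lemma 5.** *For bounded stopping times $S\le T$,*

$$
P\Big(\sup_{S\le t\le T}|X_t-X_S|\ge R\Big)\le44d\;E\int_S^T\Psi(X_s,R)\,ds.
$$

*Proof.* Use (3) with $r=R$. The event requires a jump larger than $R$, a drift of total variation at least $R/2$, or a martingale part with supremum at least $R/2$. By the Markov and Doob inequalities, its probability is at most $E\int_S^T(G+2|b|/R+4V/R^2)(X_s,R)\,ds$. Now apply Lemma 4. ∎

In particular $P(X_t^*>R)\le44d\,tH(R)$, so Schnurr's upper bounds hold without fine continuity.

The next inequality is the main tool. It measures the exit, the noise and the drift at three different scales $R$, $r$ and ρ. The proof combines a second-moment argument in the spirit of [8] with an integrated form of Kühn's bound on large jumps [6].

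**Lemma 6.** *Let $R,r,t>0$ and $\rho\ge2R$. Put $\sigma=t\wedge\tau_R$ and $\mu(\varphi)=E\int_0^\sigma\varphi(X_s)\,ds$. Then*

$$
\mu\big(K(\cdot,r)\big)\le1+\frac{R\rho}{r^2}\Big(7+16d\,\mu\big(\Psi(\cdot,\rho)\big)\Big). \tag{4}
$$

*Proof.* All terms are finite by local boundedness. Write $G,V,b$ for these functions at radius $2R$.

No jump before $\tau_R$ is larger than $2R$, so at most one such jump occurs in $[0,\sigma]$. The compensation formula gives

$$
\mu(G)\le1.
$$

Let $Y=M^{2R}+\int_0^\cdot b(X_s)\,ds$. By (3), $Y=X-x$ on $[0,\tau_R)$. Thus $|Y|\le R$ there, and $|Y_\sigma|\le3R$. The process $M^{2R}$ stopped at σ is square integrable, so Itô's formula gives

$$
9R^2\ge E|Y_\sigma|^2=E\int_0^\sigma\big(V(X_s)+2Y_s\cdot b(X_s)\big)ds\ge\mu(V)-2R\,\mu(|b|).
$$

Changing the truncation from $2R$ to ρ and using Lemma 4,

$$
|b|\le|b(\cdot,\rho)|+\rho G\le8d\rho\,\Psi(\cdot,\rho)+\rho G.
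$$

Since $9R^2\le5R\rho$, we obtain $\mu(V)\le R\rho\,\big(7+16d\,\mu(\Psi(\cdot,\rho))\big)$. Finally, $K(\cdot,r)\le G+r^{-2}V$, which gives (4). ∎

## 4. Proof of Theorem 1

Suppose that $h(r)>0$ and

$$
2R\le\rho,\qquad R\rho\le r^2,\qquad64d\,R\rho\,H(\rho)\le r^2h(r). \tag{5}
$$

Then $R\le r$. For $|y-x|\le R$ we therefore have $K(y,r)\ge h(r)/2$ and $\Psi(y,\rho)\le H(\rho)$. By (4), $\frac12h(r)E\sigma\le8+\frac14h(r)E\sigma$. Letting $t\to\infty$ gives

$$
E\tau_R\le32/h(r). \tag{6}
$$

We now choose the scales. Since $h\le H$, (1) forces $\delta\le\beta$ at 0 and $\beta\le\delta$ at ∞. In both cases $r^{\beta-\delta}\le1$ near the end. Fix $\varepsilon\in(0,\theta)$ and put

$$
w=e^{-\varepsilon|\log r|},\qquad R=wr^\theta=r^{\theta\pm\varepsilon}.
$$

If $\beta\le1$, then $\theta=(2-\delta)/(2-\beta)$, and we take $\rho=r^\theta$. This gives

$$
\frac R\rho=w,\qquad\frac{R\rho}{r^2}=wr^{2(\theta-1)}\le w,\qquad\frac{R\rho H(\rho)}{r^2h(r)}\le w\,r^{(2-\beta)\theta-(2-\delta)+o(1)}=w\,r^{o(1)}.
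$$

If $\beta>1$, then $\theta=2-\delta/\beta$, and we take $\rho=r^{\delta/\beta}$. This gives

$$
\frac R\rho=wr^{2(\beta-\delta)/\beta}\le w,\qquad\frac{R\rho}{r^2}=w,\qquad\frac{R\rho H(\rho)}{r^2h(r)}\le w\,r^{o(1)}.
$$

In both cases (5) holds near the end, so (6) gives $E\tau_R\le R^{\delta/(\theta\pm\varepsilon)+o(1)}$. As ε is arbitrary, $E\tau_R\le R^{\Gamma+o(1)}$.

Given λ as in the theorem, choose $\lambda',\lambda''$ so that $\lambda,\lambda',\lambda'',\Gamma$ is strictly monotone. Near the end,

$$
P(\tau_{2R}\ge R^{\lambda'})\le2^{\lambda''}R^{\lambda''-\lambda'}.
$$

This is summable over dyadic $R$ tending to the end. Hence almost surely $\tau_{2R}<R^{\lambda'}$ for all dyadic $R$ near the end. Given $t$, choose a dyadic $R$ with $R\le t^{1/\lambda'}<2R$. Then $\tau_{2R}<t$, so

$$
t^{-1/\lambda}X_t^*\ge t^{1/\lambda'-1/\lambda}\to\infty.
$$

By monotonicity in λ, countably many values of λ suffice.

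If one bound in (1) holds only along a sequence, let $r$ (for $h$) or ρ (for $H$) run along that sequence. For small ε, the same computation gives radii $R_j$ tending to the end with $E\tau_{R_j}\le R_j^{\lambda''}$. Put $t_j=R_j^{\lambda'}$. Then $P(\tau_{R_j}<t_j)\to1$, so almost surely $X_{t_j}^*\ge t_j^{1/\lambda'}$ for infinitely many $j$. ∎

## 5. Proof of Theorem 2

The process will flip rapidly between $y$ and $-y$. The flips make $\operatorname{Re}p$ large without changing $|X|$. Their mean is cancelled by large jumps so rare that only finitely many occur.

### 5.1 Parameters

At 0, let $x=0$, $s=|y|\wedge1$ and $\chi(y)=1\wedge(2-2|y|)^+$. At ∞, let $x=1$, $s=|y|\vee1$ and $\chi\equiv1$. Put $\kappa=2-(2-\delta)\Gamma/\delta$, and define the following functions of $s$:

$$
L=1+|\log s|,\qquad u=s^{\Gamma/\delta},\qquad n=s^{-\Gamma},\qquad a=\frac{s^{-\kappa}}L,\qquad c=s^{-\Gamma}L^2+\frac{s^{-\gamma}}L.
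$$

We have $\Gamma<\delta<\beta$ at 0 and $\beta<\delta<\Gamma$ at ∞. If $\beta\le1$, then $\kappa=\beta$. If $\beta\ge1$, then $\kappa=1+\Gamma-\Gamma/\beta$, so $\beta-\kappa=(\beta-1)(1-\Gamma/\beta)$. Consequently, at either end,

$$
u\ge s,\qquad u^{-\delta}=n,\qquad as^2=\frac{u^{2-\delta}}L,\qquad(a+c)s^\beta\le\frac CL, \tag{7}
$$

$$
\frac{sa}n=\frac{s^{\Gamma/\beta}}L\quad(\beta\ge1),\qquad\qquad n\le Ca\quad(\beta\le1), \tag{8}
$$

$$
c=s^{-\gamma+o(1)},\qquad\qquad\int_*\frac{n}{sc}\,ds\le\int_*\frac{ds}{sL^2}=1. \tag{9}
$$

### 5.2 Construction

Consider the generator

$$
\begin{aligned}
A\varphi(y)=\chi(y)\Big[\,&yc\,\varphi'(y)+(a+c/2)\big(\varphi(-y)-\varphi(y)\big)\\
&+n\big(\varphi(y+2ya/n)-\varphi(y)\big)+\int_{|z|>2u}\big(\varphi(y+z)-\varphi(y)\big)\frac{dz}{|z|^{1+\delta}}\Big].
\end{aligned}
$$

In the small-time case, $A\varphi(0)$ means the principal value of the last integral with $u=0$.

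Call the jumps in the second line *rare*. Their total rate is a constant multiple of $\chi n$. Since $u\ge s$, no move decreases $|y|$, except from $|y|<1$ in the large-time case.

In the large-time case take the state space $\mathbb R$. In the small-time case take, at first, $\{|y|\ge\varepsilon\}$ with $\varepsilon>0$. On these spaces the drift is Lipschitz and the jump part is a bounded operator on $C_0$. The piecewise deterministic process with generator $A$ is a bounded perturbation of a flow, and is therefore Feller.

It remains to start the small-time process from 0. Put $T(s)=\int_0^sdv/(vc(v))$. Until the first rare jump or time $T(1/2)$, let $|X_t|=T^{-1}(t)$. Let the sign be the two-state chain with flip rate $(a+c/2)(T^{-1}(t))$ and uniform law at every $t>0$. By (9), the rate of rare jumps is integrable at $t=0$, so the first rare jump comes at a positive time. Afterwards use the dynamics already constructed. The process never returns to 0 and is Markov.

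To check the Feller property at 0, start from $|y|<\varepsilon\le1/2$. Outside an event of probability at most $C/L(\varepsilon)$, the process reaches $\{\pm\varepsilon\}$ at time $T(\varepsilon)-T(|y|)$ without a rare jump. Given this, the mean of its sign has modulus at most $\exp(-\int c\,dt)=|y|/\varepsilon$. So for $\varphi\in C_0$ and $t>T(\varepsilon)$, the semigroup satisfies

$$
\limsup_{y\to0}|P_t\varphi(y)-P_t\varphi(0)|\le C\|\varphi\|_\infty/L(\varepsilon).
$$

Now let $\varepsilon\to0$. Strong continuity follows from right continuity of the paths.

### 5.3 The symbol

The first three terms of $A$ have total mean $yc-2y(a+c/2)+2ya=0$. Write $F(v)=1-e^{iv}+iv$. Then the symbol of $A$ is $p=\chi(p_1+p_2)$, where

$$
p_1=(a+c/2)F(-2y\xi)+nF(2ya\xi/n),\qquad p_2=\int_{|z|>2u}\frac{1-\cos\xi z}{|z|^{1+\delta}}\,dz.
$$

Let $q=\beta\vee1$. Since $|F(v)|\le2|v|^q$, (7) and (8) give

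$$
|p_1(y,\xi)|\le C|\xi|^q\big[(a+c)s^q+n(sa/n)^q\big]\le C|\xi|^q\,s^{q-\beta}/L. \tag{10}
$$

In the small-time case, (10) shows that $p$ is continuous at $y=0$. The bound on the bracket also shows that the sizes and second moments of the two jumps in $p_1$ tend to 0 with $y$. Thus, for a continuous symmetric cut-off, $\ell$ vanishes near 0. In both cases $Q=0$, and $\ell$ and $\int(1\wedge z^2)N(\cdot,dz)$ are continuous.

Dynkin's formula extends from positive times down to time 0, because $p(\cdot,\xi)$ is locally bounded. By [4, II.2.42], $X$ is a semimartingale with symbol $p$. For $\varphi\in C_c^\infty$ we have $A\varphi\in C_0$, so φ lies in the domain of the generator.

### 5.4 The indices

Let $R$ be near the end and $|y-x|\le2R$. Then $\chi(y)=1$ and $s\le3R$. By Lemma 4 we may use $K$ in place of $\sup\operatorname{Re}p$.

*Upper bound for $H$.* For $|\xi|\le1/R$, (10) gives $|p_1|\le CR^{-\beta}$. At 0 we have $p_2\le C|\xi|^\delta\le CR^{-\beta}$. At ∞ we have $p_2\le2|\xi|^\beta\int_{|z|>2}|z|^{\beta-1-\delta}dz\le CR^{-\beta}$.

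*Lower bound for $H$.* If $\beta\le1$, the flips at $y=R$ give $K(y,R)\ge R^{-\beta}/L(R)$. If $\beta>1$, take $y=R^{\beta/\Gamma}\le R$. By (8), there is then a jump of size $2R/L(y)$ with rate $R^{-\beta}$, so $K(y,R)\ge R^{-\beta}/L(y)^2$.

*Upper bound for $h$.* Direct integration gives $K(0,R)\le CR^{-\delta}L(R)$.

*Lower bound for $h$.* If $R\ge u(s)$, the symmetric jumps give $K(y,R)\ge R^{-\delta}/C$. If $R<u(s)$, then $s=|y|$, and the flips give

$$
K(y,R)\ge\frac{as^2}{9R^2}=\frac{u^{2-\delta}}{9L(s)R^2}\ge\frac{R^{-\delta}}{9L(s)}.
$$

In this case $R^{\delta/\Gamma}<s\le3R$, so $L(s)\le CL(R)$.

Hence $H(R)=R^{-\beta+o(1)}$ and $h(R)=R^{-\delta+o(1)}$.

### 5.5 The growth

At 0, almost surely $X_t^*=T^{-1}(t)=t^{1/\gamma+o(1)}$ for small $t$.

At ∞, $|X|$ is nondecreasing and solves $\dot s=sc(s)$ between rare jumps. By (9), $\int_0^\infty n(|X_t|)\,dt\le1$, so there are finitely many rare jumps. After the last one, the differential equation gives $|X_t|=t^{1/\gamma+o(1)}$.

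### 5.6 Global indices at ∞

Let $\beta<\delta<2$. Identify $\mathbb R^2$ with $\mathbb C$, and keep $x=1$, $s=|y|\vee1$ and the functions of §5.1. Put

$$
m=s^{-\delta}\int_{1/s<|v|<1}(1-\cos v)|v|^{-1-\delta}\,dv.
$$

Since $\kappa<\delta$, we have $m\le Ca$. Consider the pure jump process with the following moves.

| Move from $y$ to | Rate |
|---|---|
| $2y$ | $c$ |
| $-y$ | $a+c/2$ |
| $e^{iv}y$, for $1/s<\lvert v\rvert<1$ | $s^{-\delta}\lvert v\rvert^{-1-\delta}dv$ |
| $y+y(2a+m)/n$ | $n$ |
| $y+z$, for $\lvert z\rvert>2u$ | $\lvert z\rvert^{-2-\delta}dz$ |

The kernel is bounded and weakly continuous, and no move from $|y|\ge1$ decreases $|y|$. So the process is Feller, with a bounded generator and continuous differential characteristics.

The first four moves have total mean zero, and the fifth is symmetric. By (7), (8) and $\beta<\delta$, we have $\sup_y\int|z|^\beta N(y,dz)<\infty$. Hence $|p(y,\xi)|\le C|\xi|^\beta$ for all $y$ and ξ.

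The other three bounds of §5.4 are unchanged, the last one for all $s\le3R$. If $s>3R$, the rotations with $R/s<|v|<2R/s$ have size at least $R/2$ and total rate at least $R^{-\delta}/C$. Thus both the local and the global indices are δ and β.

Let $D_j$ be the time spent in the shell $2^j\le|y|<2^{j+1}$, and put $c_j=c(2^j)$. In this shell, doubling has rate at least $c_j/C$, and all moves changing $|y|$ have total rate at most $Cc_j$. Therefore

$$
ED_j\le C/c_j,\qquad P(0<c_jD_j<j^{-2})\le Cj^{-2}.
$$

The expected number of moves of the last two types is at most $C\sum_jn(2^j)/c_j<\infty$. So all but finitely many shells are visited. By Borel–Cantelli, $j^{-2}\le c_jD_j\le j^2$ for all large $j$. This gives $X_t^*=t^{1/\gamma+o(1)}$. ∎

## 6. Proof of Theorem 3

By local boundedness, the finiteness of $I(f)$ and $J(f)$ depends only on times near the end.

**Part 1.** Let $t_0=0$ at 0 and $t_0=1$ at ∞. Fix an integer $m$, and define the stopping time

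$$
\sigma=\inf\Big\{t\ge t_0:\int_{t_0}^t\Psi(X_s,f(s))\,ds>m\Big\}.
$$

The integral up to σ is at most $m$. For $2^j$ near the end, put

$$
u_j=\inf\{t>0:f(t)\ge2^j\},\qquad O_j=\sup_{u_j\le t\le u_{j+1}}|X_{t\wedge\sigma}-X_{u_j\wedge\sigma}|.
$$

On $(u_j,u_{j+1})$ we have $f<2^{j+1}$. For each integer $k\ge1$, Lemmas 4 and 5 give

$$
\sum_jP(O_j\ge2^j/k)\le176dk^2\sum_jE\int_{u_j\wedge\sigma}^{u_{j+1}\wedge\sigma}\Psi(X_s,f(s))\,ds\le176dk^2m.
$$

Hence $O_j=o(2^j)$ almost surely.

On $\{I(f)\le m\}$ the stopping has no effect near the end. Summing the $O_i$ over $i\le j$ then gives $X_{u_{j+1}}^*=o(2^j)$; at ∞, a fixed initial time interval adds only a constant. If $2^j\le f(t)<2^{j+1}$, then $t\le u_{j+1}$. So $X_t^*=o(f(t))$. Let $m\to\infty$.

**Part 2.** This is a form of Lévy's conditional Borel–Cantelli argument. For integers $k\ge0$ let $S_k=\inf\{t>k:|\Delta X_t|>f(t)\}$. At most one such jump lies in $(k,S_k]$, so the compensation formula gives

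$$
E\int_k^{S_k}G(X_t,f(t))\,dt\le1.
$$

If there are no such jumps near 0, then $S_0>0$. If there are none near ∞, then $S_k=\infty$ for some $k$. In either case $J(f)<\infty$ almost surely.

Thus on $\{J(f)=\infty\}$ such jumps occur arbitrarily near the end. At each of them, $|X_t-x|$ or $|X_{t-}-x|$ exceeds $f(t)/2$. Since $f$ is nondecreasing, the claim follows.

**Part 3.** Apply (4) with $r=\rho=\Lambda R$, where $\Lambda=32dc_0$. By (S′), the last term is at most half of the left side, so $\mu(K(\cdot,\Lambda R))\le3$. Since $K(y,R)\le\Lambda^2K(y,\Lambda R)$, for $R$ near the end we obtain

$$
EZ(R)\le3\Lambda^2,\qquad\text{where }Z(R)=\int_0^{\tau_R}K(X_t,R)\,dt. \tag{11}
$$

Fix an integer $m\ge1$, and work on the event that $X_t^*\le mg(t)$ near the end. By Part 2, $J(3mg)<\infty$ almost surely on this event.

Put $R_j=3mg(2^j)$, so that $\tau_{R_j}\ge2^j$ near the end. For $2^{j-1}\le t\le2^j$,

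$$
K(X_t,f(t))\le G(X_t,3mg(t))+\frac{V(X_t,3mg(t))}{f(t)^2}\le G(X_t,3mg(t))+\frac{R_j^2}{f(2^{j-1})^2}K(X_t,R_j).
$$

The integral of the last term near the end is at most $\sum_jR_j^2f(2^{j-1})^{-2}Z(R_j)$. This sum has finite mean by (11) and the hypothesis.

Finally, $g=o(f)$, so $|X_t-x|\le f(t)$ near the end. There (S′) gives $\Psi(X_t,f(t))\le c_0K(X_t,f(t))$. Hence $I(f)<\infty$. Take the union over $m$.

**Part 4.** Suppose that $X_t^*\le mf(t)$ near the end, for some integer $m\ge1$. By Part 2, $J(3mf)<\infty$. Near the end,

$$
\Psi(X_t,f(t))\le9m^2\,\Psi(X_t,3mf(t))\le9m^2c_0\,G(X_t,3mf(t)).
$$

So $I(f)<\infty$ whenever the lim sup is finite. Part 1 completes the dichotomy.

**Formula (2).** The first assertion follows from Part 1. For the second, suppose that $X_t^*=O(t^{1/\lambda})$. By Part 3, $I(t^{1/\lambda'})<\infty$ for every $\lambda'>\lambda$ at 0, and for every $0<\lambda'<\lambda$ at ∞. Hence $\beta^*\le\lambda$ at 0 and $\beta^*\ge\lambda$ at ∞. By monotonicity it suffices to use rational λ and λ′, so one null set serves for all λ. ∎

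## References

1. R. M. Blumenthal and R. K. Getoor, Sample functions of stochastic processes with stationary independent increments, *J. Math. Mech.* 10 (1961).
2. B. Böttcher, R. L. Schilling and J. Wang, *Lévy Matters III*, Lecture Notes in Mathematics 2099, Springer, 2013.
3. S. Cho, P. Kim and J. Lee, General law of iterated logarithm for Markov processes: Limsup law, arXiv:2102.01917.
4. J. Jacod and A. N. Shiryaev, *Limit Theorems for Stochastic Processes*, 2nd ed., Springer, 2003.
5. V. Knopova and R. L. Schilling, On the small-time behaviour of Lévy-type processes, *Stochastic Process. Appl.* 124 (2014); arXiv:1310.0404.
6. F. Kühn, Upper functions for sample paths of Lévy(-type) processes, *Bernoulli* 28 (2022); arXiv:2102.06541 (whose numbering is used here).
7. F. Kühn and R. L. Schilling, Maximal inequalities and some applications, *Probab. Surveys* 20 (2023); arXiv:2204.04690.
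8. W. E. Pruitt, The growth of random walks and Lévy processes, *Ann. Probab.* 9 (1981).
9. R. L. Schilling, Growth and Hölder conditions for the sample paths of Feller processes, *Probab. Theory Related Fields* 112 (1998).
10. A. Schnurr, Generalization of the Blumenthal–Getoor index to the class of homogeneous diffusions with jumps and some applications, *Bernoulli* 19 (2013), 2010–2032; arXiv:1312.3091.
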